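\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\WF}{{\rm WF}_A}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\QED}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large Chronology protection for interacting quantum fields: \\[6pt]
Commutators on the light cone and causality at Cauchy horizons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
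\bigskip

\noindent
{\bf Abstract} Kay, Radzikowski and Wald proved that the linear Klein-Gordon field has no locally standard extension across a compactly generated Cauchy horizon, the type of horizon that forms when a time machine is built in a bounded region. Their proof depends on the linear field equation. In this work, the theorem is proved in model-independent quantum field theory, with no field equation and no perturbative expansion. The main step is to show that positivity of the energy prevents observables at lightlike separation from commuting. This is done under either of two hypotheses. The first is the timelike tube property, which holds for general quantum fields with analytic states on real analytic spacetimes. The second is a quantum energy inequality for a locally covariant theory on smooth spacetimes. It follows that such a theory respects local causality at a point of a Cauchy horizon if and only if no causal curves in the Cauchy development almost close up at that point. In particular, in dimension at least three, a theory with an analytic state that is locally causal at one base point of a compactly generated horizon has only commuting observables. An example shows that the conclusion fails if the energy hypothesis is dropped.

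\section{Introduction}

Hawking's chronology protection conjecture \cite{Haw} asserts that the laws of physics do not allow closed timelike curves (CTCs) to be manufactured. In its geometric setting, a spacetime $M$ starts out well behaved on a partial Cauchy surface $S$, and the domain of dependence $D$ of $S$ ends at a Cauchy horizon $H^+(S)$. That the time machine is built within a bounded region is expressed by requiring the horizon to be {\it compactly generated}. Followed into the past, its generators then accumulate at certain {\it base points}.

The basic rigorous result on quantum fields in this situation is due to Kay, Radzikowski and Wald \cite{KRW}. They showed that the algebra of the Klein-Gordon field on $D$ has no extension to $M$ which satisfies Kay's {\it F-locality} condition \cite{Kay} at a base point. F-locality asks that, in some globally hyperbolic neighbourhood $U$ of the point, the theory be the same as if $U$ were the whole spacetime. They also showed that two-point functions of Hadamard states are singular at base points. These statements hold even in examples where the expected stress-energy stays bounded up to the horizon \cite{Kra}.

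The proof in \cite{KRW} uses propagation of singularities for a linear wave equation, so it does not apply to interacting fields. The effect of interactions has been studied in perturbation theory \cite{FPS} and in holographic models \cite{ET}, but we know of no general theorem. Tolksdorf and Verch \cite{TV} asked what the model-independent, operator algebraic framework has to say about CTCs. They found that Deutsch's consistency condition \cite{Deu} can be met to arbitrary precision in spacetimes that have no CTCs, so that it is a poor test for their presence. They also recalled the conjecture that arbitrarily localizable quantum field theories with regular states cannot exist on spacetimes with compactly generated horizons, and noted that the evidence for it rests on specific assumptions. The present work proves a form of that conjecture for general quantum field theories.

The difficulty is the following. Near a base point there are pairs of points which are spacelike separated as judged within $U$, but are joined by a light ray that leaves $U$, runs through the incipient time machine and comes back. F-locality requires the observables at the two points to commute. To get a contradiction, one has to know that they do not. Einstein causality, however, is only an upper bound on the speed of signals. In an interacting theory, a signal crossing a curved region might conceivably be scattered or delayed so strongly that nothing arrives along the light ray. The usual causality axioms do not exclude such a delay, as we show by an example in Sec.\ 4. We will see that positivity of the energy does exclude it.

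Energy positivity has two established forms in curved spacetime, the microlocal spectrum condition and quantum energy inequalities, and we obtain a result for each. Informally, the results are as follows.
\\[6pt]
(I) Consider a net of local algebras with the {\it timelike tube property} on a globally hyperbolic spacetime of dimension $d \ge 3$. If the observables near a point $y$ do not commute with each other, then they do not commute with the observables near any point of the light cone of $y$ (Thm.\ \ref{thmTube}). By a theorem of Strohmaier and Witten \cite{SW1}, the timelike tube property holds for general quantum fields with an analytic state on a real analytic spacetime. We also prove a version which refers only to the two-point function of a single field.
\\[6pt]
(II) Consider a locally covariant theory on smooth spacetimes of dimension $d \ge 2$ whose stress-energy tensor obeys a quantum energy inequality, and which has localized, highly boosted excitations in flat regions. Then the observables at the two ends of any null geodesic fail to commute (Thm.\ \ref{thmQEI}).
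\\[6pt]
(III) In both cases, the points of a Cauchy horizon at which the theory is locally causal can be determined exactly. They are the points at which no causal curves in $D$ almost close up (Thm.\ \ref{thmMain}). Base points are never of this kind, so there is no F-local extension across a compactly generated horizon.
\\[6pt]
The formulation of (III) and the idea of the returning light ray are taken from \cite{KRW}. The proof of (I) builds on the Holmgren-type arguments behind the timelike tube theorem \cite{Bor,Ara,Str,SW1}. The proof of (II) combines a deformation of the metric, in the manner of \cite{FNW,Ver}, with an argument in the spirit of the geodesic motion theorems of \cite{GJ,GW}. Those theorems assume that the stress-energy stays near a given curve. Here this has to be proved, and we do so by a weighted energy estimate.

Section 2 describes the setting. Results (I) and (II) are proved in Section 3, and (III) in Section 4. Section 5 is a Conclusion. The energy estimate is given in the Appendix.

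\section{Quantum field theory on Lorentzian spacetimes}

\subsection{Spacetime structure}

A spacetime is a smooth, connected, oriented and time-oriented Lorentzian manifold $(M,g)$ of dimension $d \ge 2$ and signature $(+-\cdots-)$. We use the standard notation $I^\pm$, $J^\pm$, $J = J^+ \cup J^-$ and standard facts of causality theory \cite{HE,ON}. Note that a non-zero covector is spacelike exactly if it annihilates some timelike vector. We write $v \odot w$ for the symmetrized tensor product.

If $M$ is globally hyperbolic, then the causal relation is closed, and by \cite{BS} we may write
\begin{equation} \label{split}
 M = \mathbb{R} \times S_0\,, \qquad g = \beta\, dt^2 - h_t\,,
\end{equation}
where the level sets of $t$ are spacelike Cauchy surfaces. Points are denoted by $p = (t_p,\bx_p)$. The {\it vertical line} $\ell_p = \mathbb{R} \times \{\bx_p\}$ is timelike, and ``above'' and ``below'' refer to the order along such lines. The {\it future light cone} of $y$ is
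\[ L^+(y) = J^+(y) \setminus I^+(y)\,. \]
Each of its points is joined to $y$ by a null geodesic.

Now let $M$ be any spacetime and $S$ a partial Cauchy surface, i.e.\ a closed, acausal hypersurface without edge. Its domain of dependence $D$ is open, causally convex and globally hyperbolic, with Cauchy surface $S$. The future Cauchy horizon is $H^+(S) = \partial D \cap I^+(S)$. It is generated by past-inextendible null geodesics \cite[Ch.\ 14]{ON}. Causal convexity and global hyperbolicity of $D$ give
\begin{equation} \label{Dfacts}
\begin{split}
 & J^-(q) \cap J^+(S) \ \text{is a compact subset of } D \quad (q \in D)\,, \\
 & I^-(b) \cap I^+(S) \subset D \quad (b \in H^+(S))\,.
\end{split}
\end{equation}
A {\it base point} is a point at which some generator accumulates when followed indefinitely into the past. The horizon is {\it compactly generated} if all generators, followed into the past, enter and remain in one compact set. A non-empty compactly generated horizon has base points \cite[Prop.\ 1]{KRW}.

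\subsection{Local algebras and the commutator support}

Let $M$ be globally hyperbolic. A {\it net} on $M$ assigns to each open, relatively compact $O \subset M$ a von Neumann algebra $\cN(O)$ on a fixed Hilbert space. As in \cite{TV}, we require isotony, locality and additivity. Locality means that algebras of causally disjoint regions commute. Additivity means that $\cN(O)$ is contained in the von Neumann algebra generated by the $\cN(O_j)$ whenever the $O_j$ cover $O$.

\begin{definition}
The {\em commutator support} $\cC \subset M \times M$ of a theory is the complement of the set of pairs $(p,q)$ such that $p$ and $q$ have neighbourhoods whose algebras commute with each other. We write $\cC_p = \{ q : (p,q) \in \cC \}$. The theory is {\em nowhere classical} if $(y,y) \in \cC$ for all $y \in M$.
\end{definition}
The set $\cC$ is closed and symmetric, and locality implies $\cC_p \subset J(p)$. To be nowhere classical means that no local algebra is commutative.

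\subsection{Timelike tube property and analytic states}

The {\it timelike envelope} $\mathcal{E}(O)$ of an open set $O$ consists of all points on those timelike curves which can be deformed into a curve in $O$ through a smooth family of timelike curves with fixed endpoints. It is open, since such a family can be slightly displaced in any direction. We consider two types of theories.
\begin{itemize}
\item[(N)] A net on $M$ with the {\it timelike tube property}: $\cN(\mathcal{E}(O)) = \cN(O)$ for all $O$.
\item[(F)] A hermitian scalar field $\Phi$ on a real analytic spacetime $M$, together with a vector $\Omega$ in its domain. The Hilbert space valued distribution $\Psi(f) = \Phi(f)\Omega$ is required to have its analytic wavefront set $\WF(\Psi)$ in one half of the closed cone of causal covectors. With
\[ W(f,h) = \langle \Psi(\bar f),\Psi(h)\rangle\,, \qquad C(f,h) = W(f,h) - W(h,f)\,, \]
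we require $C(f,h) = 0$ for causally disjoint supports. In this case we put $\cC = \supp C$.
\end{itemize}
Neither type involves a field equation. The condition in (F) is the two-point part of the analytic microlocal spectrum condition of \cite{SVW}. Strohmaier and Witten \cite[Sec.\ 5]{SW1} have shown that on a real analytic globally hyperbolic spacetime, the local von Neumann algebras of general quantum fields with a cyclic analytic vector have the timelike tube property; see also \cite{SW2}. They have also shown that this vector is a {\it Reeh-Schlieder vector}, i.e.\ cyclic for $\cN(O)$ for every non-empty $O$.

The next lemma shows that being nowhere classical excludes only degenerate theories.

\begin{lemma} \label{classical}
Suppose that $(y,y) \notin \cC$ for some $y \in M$.
\begin{itemize}
\item[(a)] For a net with a Reeh-Schlieder vector, all $\cN(O)$, $O \neq \emptyset$, coincide and are commutative.
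\item[(b)] For a theory of type {\rm (F)}, $\Psi$ is real analytic near $y$.
\end{itemize}
\end{lemma}
\Proof (a) Some neighbourhood of $y$ has a commutative algebra $\mathcal{B}$. A commutative von Neumann algebra with a cyclic vector is maximal abelian. Hence $\mathcal{B}' = \mathcal{B}$, and every algebra $\cN(O)$, $O \ne \emptyset$, contained in $\mathcal{B}$ equals $\mathcal{B}$. Let $G$ be the set of points having a neighbourhood with algebra $\mathcal{B}$. If $q$ is causally disjoint from a point of $G$, then a neighbourhood of $q$ has its algebra in $\mathcal{B}'$, so $q \in G$. The equivalence relation generated by causal disjointness has open classes, and $M$ is connected. Thus $G = M$, and additivity gives the claim.

(b) By \cite[Sec.\ 2]{SVW}, $(q,\xi) \in \WF(\Psi)$ if and only if $(q,-\xi;q,\xi) \in \WF(W)$. Near $(y,y)$ the distribution $W$ is symmetric. So near $y$, the set $\WF(\Psi)$ is invariant under $\xi \mapsto -\xi$, and is therefore empty. \QED

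\subsection{Local covariance and quantum energy inequalities}

A {\it locally covariant theory} \cite{BFV} assigns a unital $C^*$-algebra $\cA(M)$ to every globally hyperbolic spacetime of dimension $d$. It also assigns, functorially, an injective unital $*$-homomorphism to every isometric embedding that preserves the orientations and has causally convex image. This defines subalgebras $\cA(M;O)$ for connected, open, causally convex $O \subset M$, and thereby the commutator support. We assume locality and the {\it time-slice property}: an embedding whose image contains a Cauchy surface induces an isomorphism.

A symmetric covariant test tensor field will be called {\it dominant} if it is a finite sum of terms $\chi^2\, v \odot w$, where $\chi \in C_0^\infty(M,\mathbb{R})$ and $v,w$ are smooth, future-directed, timelike 1-forms. We say that the theory is of type (E) if for each $M$ there is a set $\cS(M)$ of states on $\cA(M)$ with the following properties.
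\begin{itemize}
\item[(E1)] {\it Stress-energy.} Each $\omega \in \cS(M)$ has a stress-energy tensor $T_\omega$, a real symmetric tensor distribution with $\nabla_a T_\omega^{ab} = 0$. If $O$ is embedded in $M_1$ and $M_2$, and $\omega_i \in \cS(M_i)$ induce the same state on $\cA(O)$, then $T_{\omega_1}$ and $T_{\omega_2}$ agree on $O$.
\item[(E2)] {\it Energy inequality.} For every dominant $f$, $\ \inf_{\omega \in \cS(M)} T_\omega(f) > -\infty$.
\item[(E3)] {\it Beams in flat regions.} Let the metric of $M$ be flat near $p$, and let $k$ be a future-directed null vector at $p$. Then there are $\omega \in \cS(M)$, neighbourhoods $O_n$ shrinking to $p$, unitaries ${\bf w}_n \in \cA(M;O_n)$ and numbers $E_n \to \infty$ such that the states $\omega_n = \omega({\bf w}_n^*\,.\,{\bf w}_n)$ lie in $\cS(M)$ and their excess energy-momenta $P_n$ satisfy $P_n/E_n \to k$.
\end{itemize}
To define $P_n$, note that $T_{\omega_n} - T_\omega$ is conserved and, by locality and (E1), supported in $J(\overline{O_n})$. In inertial coordinates around $p$, the integral $P_n^a = \int (T_{\omega_n} - T_\omega)^{0a}\,d^{d-1}\bx$ is therefore independent of time near $t_p$.

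For $d \ge 3$, (E3) follows from Lorentz covariance of the flat theory. Suppose that the Minkowski vacuum, restricted to a small double cone around $p$, extends to a state $\omega \in \cS(M)$. Suppose also that every double cone contains a unitary which preserves the state spaces and creates energy at least $1$ from the vacuum, in some fixed unit. Take such a unitary in the double cone of radius $n^{-2}$ around $p$. Rotate it so that its spatial momentum points along that of $k$, and boost it in that direction with rapidity $\log n$. The result is localized within a distance of order $1/n$ from $p$, its energy diverges, and its energy-momentum approaches the direction of $k$.

The minimally coupled Klein-Gordon field with its Hadamard states is an example of type (E). There (E2) follows by the method of \cite{Few,FS}, and for the ${\bf w}_n$ one takes Weyl operators of high-frequency wave packets.

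\section{Commutators on the light cone}

\subsection{Theories with the timelike tube property}

Let $F$ be a closed set. A covector $\xi \neq 0$ at $q \in F$ is an {\it exterior normal} of $F$ if there is a real $C^2$ function $\varphi$ with $d\varphi(q) = \xi$ and $\varphi \le \varphi(q)$ on $F$ near $q$. We use the microlocal form of Holmgren's theorem \cite[Thm.\ 8.5.6]{Hor}: for a distribution $u$ on a real analytic manifold, every exterior normal of $\supp u$ belongs to $\WF(u)$. The first lemma is a version of the classical sweeping argument.

\begin{lemma} \label{sweep}
Let $N$ be an open subset of a spacetime, and let $F \subset N$ be relatively closed and without spacelike exterior normals. Let $c_\lambda : [a,b] \to N$, $0 \le \lambda \le 1$, be a smooth family of timelike curves. If $c_0$ and all the endpoints $c_\lambda(a)$, $c_\lambda(b)$ avoid $F$, then all $c_\lambda$ avoid $F$.
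\end{lemma}
\Proof Extend the family to $\lambda \in [0,1+\eta]$, for a small $\eta > 0$, so that the hypotheses still hold. Choose compactly supported vector fields $X_1,\ldots,X_m$ on $N$ which span the tangent spaces along all the curves. Let $\Gamma(\lambda,s,w)$ be the image of $c_\lambda(s)$ under the time-one flow of $\sum w_iX_i$. For $|w| \le \varepsilon$ with $\varepsilon$ small, $\Gamma$ is a submersion, $\partial_s\Gamma$ is timelike, and $\Gamma \notin F$ if $\lambda = 0$ or $s \in \{a,b\}$.

Suppose that some $c_\lambda$ with $\lambda \le 1$ meets $F$. Then $\psi = \lambda + 2|w|^2/\varepsilon^2$ has a minimum of value at most $1$ on the compact set $\Gamma^{-1}(F)$. It is attained at an interior point of the parameter domain, with image $q \in F$. Since this point also minimizes $\psi$ on the fibre $\Gamma^{-1}(q)$, we have $d\psi = \Gamma^*\xi$ there, for some covector $\xi$ at $q$. Composing $\psi$ with a local section of $\Gamma$ shows that $-\xi$ is an exterior normal of $F$; it is non-zero because $\partial_\lambda\psi = 1$. But $\xi(\partial_s\Gamma) = \partial_s\psi = 0$, so $\xi$ is spacelike. This is a contradiction. \QED

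\begin{lemma} \label{normals}
For a theory of type {\rm (N)} or {\rm (F)}, no $\cC_p$ has a spacelike exterior normal.
\end{lemma}
\Proof We first show that if a compact timelike curve $c_0$ avoids $\cC_p$, then so does every curve obtained from it by a timelike deformation with fixed endpoints.

In case (N), compactness and additivity give neighbourhoods $O$ of $p$ and $V$ of $c_0$ whose algebras commute. Then $\cN(O)$ commutes with $\cN(\mathcal{E}(V))$, so the open set $\mathcal{E}(V)$ avoids $\cC_p$.

In case (F), choose $O$ and $V$ so that $C$ vanishes on $O \times V$. For real $f \in C_0^\infty(O)$, the distribution $C(f,\,.\,)$ is the difference of $\langle \Psi(f),\Psi(\,.\,)\rangle$ and its complex conjugate. Its analytic wavefront set therefore contains only causal covectors, so its support has no spacelike exterior normals. By Lemma \ref{sweep} it vanishes on $\mathcal{E}(V)$. Hence $C$ vanishes on $O \times \mathcal{E}(V)$.

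Now suppose that $\varphi \le \varphi(q) = 0$ on $\cC_p$ near a point $q \in \cC_p$, with $d\varphi(q)$ spacelike. Choose coordinates $(s,x^1,\ldots)$ centred at $q$ such that $\partial_s$ is timelike and $d\varphi(q) = dx^1$. For some $A>0$ we have $\varphi(s,x^1,0) \ge x^1 - A(s^2 + (x^1)^2)$ near $q$. Consider the curves
\[ c_\lambda(s) = \big(s,\ 2A(\varepsilon^2 - \lambda(\varepsilon^2 - s^2)),\ 0\big)\,, \qquad |s| \le \varepsilon\,, \ \ 0 \le \lambda \le 1\,. \]
They have common endpoints. For small $\varepsilon$ they are timelike, and $\varphi > 0$ on $c_0$, so that $c_0$ avoids $\cC_p$. But $c_1$ passes through $q$, contradicting the first part. \QED

We can now show that the front of a signal cannot be overtaken by any timelike observer. Fix a splitting \eqref{split}.

\begin{lemma} \label{front}
Consider a theory of type {\rm (N)} or {\rm (F)} with $d \ge 3$. Let $r \in \cC_p \cap J^+(p)$ and $q \in I^+(r)$, where neither $r$ nor $q$ lies on $\ell_p$. Then $\ell_q$ contains a point of $\cC_p \cap J^+(p)$ at or below $q$.
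\end{lemma}
\Proof Put $N = M \setminus \ell_p$ and $F = \cC_p \cap J^+(p) \cap N$. The closed sets $J^+(p)$ and $J^-(p)$ cover $\cC_p$ and meet only in $p$. So $F$ is both open and closed in $\cC_p \cap N$. By Lemma \ref{normals} it has no spacelike exterior normals.

Join $r$ to $q$ by a smooth timelike curve $t \mapsto (t,\bx(t))$ which is vertical near $q$. Since $\dim S_0 \ge 2$, we can arrange by a $C^1$-small perturbation that $\bx(t) \neq \bx_p$ throughout. Extend the curve slightly into the past, and vertically into the future.

For small $\varepsilon > 0$, choose a smooth function $\kappa$ on $\mathbb{R}$ with $\kappa(s) = 0$ for $s \le -\varepsilon$, $\kappa(s) = s$ for $s \ge \varepsilon$, and $0 \le \kappa' \le 1$. Define
\[ c_\lambda(t) = \big(t,\ \bx(\lambda + \kappa(t-\lambda))\big)\,, \qquad t_p - 1 \le t \le t_q\,, \quad t_r - \varepsilon \le \lambda \le t_q\,. \]
Thus $c_\lambda$ is vertical up to about the time $\lambda$ and then follows the chosen curve. It lies in $N$.

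These curves are timelike for small $\varepsilon$. Indeed, write $m = \lambda + \kappa(t-\lambda)$. Where $\kappa' = 0$ the curve is vertical. Elsewhere $|m - t| \le \varepsilon$, and the velocity $\partial_t + \kappa'\,\dot{\bx}(m)$ is timelike at $(m,\bx(m))$ by convexity of the light cone. By compactness it is then also timelike at $(t,\bx(m))$.

The initial points of the $c_\lambda$ lie outside $J^+(p)$, and their final point is $q$. For $\lambda = t_q$ the curve is a vertical segment ending at $q$. For $\lambda = t_r - \varepsilon$ it passes through $r \in F$. By Lemma \ref{sweep}, the vertical segment must meet $F$. \QED

\begin{theorem} \label{thmTube}
Consider a theory of type {\rm (N)} or {\rm (F)} on a globally hyperbolic spacetime of dimension $d \ge 3$. If $(y,y) \in \cC$, then $(y,z) \in \cC$ for every $z \in L^+(y)$.
\end{theorem}
\Proof Let $z \neq y$; then $z \notin \ell_y$. If $\cC_y$ were contained in $\ell_y$ near $y$, the differential of a spatial coordinate would be a spacelike exterior normal of $\cC_y$ at $y$. So by Lemma \ref{normals}, $y$ is a limit of points in $\cC_y \setminus \ell_y$. Each of these lies in $J^+(y)$ or in $J^-(y)$. Since $\cC$ is symmetric, we obtain pairs
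\[ (p_n,r_n) \in \cC\,, \qquad (p_n,r_n) \to (y,y)\,, \qquad r_n \in J^+(p_n) \setminus \ell_{p_n}\,. \]
Let $q$ be any point of $\ell_z$ above $z$. Then $q \in I^+(y)$, so for large $n$ we have $q \in I^+(r_n)$ and $q \notin \ell_{p_n}$. Lemma \ref{front} gives points $r_n' \in \cC_{p_n} \cap J^+(p_n)$ on $\ell_z$, at or below $q$. Their times lie between $t_{p_n}$ and $t_q$, so a subsequence converges to some $r' \in \ell_z$.

As $\cC$ and the causal relation are closed, $r' \in \cC_y \cap J^+(y)$. The point $r'$ cannot lie strictly below $z$, because $z \notin I^+(y)$. So it lies between $z$ and $q$. Letting $q \to z$ gives $z \in \cC_y$. \QED

The restriction $d \ge 3$ is necessary. A left-moving chiral current in two-dimensional Minkowski spacetime has the timelike tube property, but it commutes with itself at distinct points of a right-moving light ray.

\subsection{Theories with a quantum energy inequality}

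For an affinely parametrized, inextendible null geodesic $\gamma$ in a globally hyperbolic spacetime, let
\[ \nu_\gamma(f) = \int f(\dot\gamma,\dot\gamma)\,d\lambda \]
be the stress-energy of a massless particle moving along $\gamma$. The following statement is purely geometric and is proved in the Appendix.

\begin{proposition} \label{beam}
Let $M$ be split as in \eqref{split}, and let $t_p = 0$. Suppose that for some $\delta > 0$, a neighbourhood of $J(p) \cap \{|t| \le \delta\}$ is isometric to a region of Minkowski spacetime in which $t$ is an inertial time. Let $\gamma$ be a null geodesic with $\gamma(0) = p$, $\dot\gamma(0) = k$ and $dt(k) = 1$. Let $\tau_n$ be real, symmetric, divergence-free tensor distributions on $M$ such that
\begin{itemize}
\item[(a)] $\supp\tau_n \subset J(K_n)$, for compact sets $K_n$ shrinking to $p$;
\item[(b)] $\liminf_n \tau_n(f) \ge 0$ for every dominant $f$;
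\item[(c)] the total energy-momentum of $\tau_n$ in the flat region tends to $k$.
\end{itemize}
Then $\tau_n \to \nu_\gamma$ as distributions on $\{t > -\delta/2\}$.
\end{proposition}

\begin{theorem} \label{thmQEI}
Consider a theory of type {\rm (E)} and any globally hyperbolic spacetime $M$ of dimension $d \ge 2$. If $y \neq z$ are joined by a null geodesic, then $(y,z) \in \cC$.
\end{theorem}
\Proof Let the geodesic $\gamma$ be future-directed from $y$ to $z$. Suppose that $y$ and $z$ have neighbourhoods $O_y$ and $O_z$ whose algebras commute. We will make the metric flat just to the past of $y$ and launch a beam from there.

Choose the splitting \eqref{split} and spatial coordinates so that $y = (0,0)$ and $g = dt^2 - d\bx^2$ at $y$. We may assume $O_z \subset \{t > 0\}$. For small $\varepsilon$, the box $Q = \{|t| \le 4\varepsilon,\ |\bx| \le 20\varepsilon\}$ lies in $O_y$, and the coordinate speed of light in $Q$ is less than $2$. Take a smooth function $0 \le \chi \le 1$ which is supported in the interior of $Q \cap \{t < -\varepsilon/2\}$ and equals $1$ on $\{-3\varepsilon \le t \le -\varepsilon,\ |\bx| \le 10\varepsilon\}$. Put
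\[ g' = (1-\chi)\,g + \chi\,(dt^2 - d\bx^2)\,, \qquad M' = (M,g')\,. \]
This metric is again of the form \eqref{split}, with speed of light less than $2$ in $Q$. It differs from $g$ only on a compact set, so the level sets of $t$ remain Cauchy surfaces.

The region $M_+ = \{t > -\varepsilon/2\}$ is common to $M$ and $M'$, is causally convex in both, and contains a Cauchy surface of both. By the time-slice property, $\cA(M) \cong \cA(M_+) \cong \cA(M')$, and this isomorphism identifies the algebras of regions in $M_+$.

Continue $\gamma$ into the past as a geodesic of $g'$. At $t = -2\varepsilon$ it reaches a point $p$ with $|\bx_p| \le 4\varepsilon$, which lies in the flat region. Let $k$ be its tangent there, normalized by $dt(k) = 1$. Let $D'$ be the domain of dependence in $M'$ of the disc $B = \{t = 0,\ |\bx| < 15\varepsilon\}$. Then $D'$ is an open neighbourhood of $p$. The component of $D' \cap O_y \cap M_+$ which contains $B$ is causally convex and contains a Cauchy surface of $D'$. By the time-slice property, its algebra is $\cA(M';D')$. Consequently $\cA(M';D')$ commutes with $\cA(M';O_z)$.

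Apply (E3) to $M'$, $p$ and $k$, and put $\tau_n = (T_{\omega_n} - T_\omega)/E_n$. For large $n$ we have ${\bf w}_n \in \cA(M';D')$. So $\omega_n = \omega$ on $\cA(M';O_z)$, and $\tau_n = 0$ on $O_z$ by (E1).

On the other hand, the $\tau_n$ satisfy the hypotheses of Prop.\ \ref{beam}, after a shift of $t$ and with $\delta = \varepsilon/2$. Conditions (a) and (c) hold by construction, and (b) follows from (E2) and $E_n \to \infty$. Hence $\tau_n \to \nu_\gamma$ near $z$. Since $\nu_\gamma$ does not vanish on $O_z$, this is a contradiction. \QED

The proof uses (E2) only along the sequence $\omega_n$. It would therefore suffice to have a state-dependent lower bound which is $o(E_n)$ along that sequence. This is relevant because state-independent bounds fail already for non-minimally coupled scalar fields \cite{FO}.

\section{Local causality at Cauchy horizons}

In this section $M$ is an arbitrary spacetime, $S$ is a partial Cauchy surface, and a quantum field theory is given on the domain of dependence $D$ of $S$. No theory beyond $D$ is assumed.

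\begin{definition}
The theory is {\em locally causal} at $x \in H^+(S)$ if there are open neighbourhoods $U_0 \subset U$ of $x$ in $M$, with $U$ globally hyperbolic as a spacetime of its own, such that the two points of any pair in $\cC \cap (U_0 \times U_0)$ are joined by a causal curve within $U$.
\end{definition}
This condition is much weaker than the existence of an F-local extension. If an extension agrees on a globally hyperbolic neighbourhood $U$ of $x$ with any theory on the spacetime $U$ that obeys locality, then regions of $U \cap D$ which are causally disjoint within $U$ have commuting observables. So the theory is locally causal at $x$.

\begin{definition}
A point $x \in H^+(S)$ is {\em recurrent} if it has a neighbourhood $V$ with the following property: every neighbourhood of $x$ contains both endpoints of some causal curve in $D$ that is not contained in $V$.
\end{definition}

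\begin{lemma} \label{base}
Every base point is recurrent.
\end{lemma}
\Proof Let a generator accumulate at $x$ towards the past. Choose a neighbourhood $V$ of $x$ such that $\overline{V}$ is a compact subset of a globally hyperbolic neighbourhood. The generator is past-inextendible, so it cannot remain in $\overline{V}$. Given an open neighbourhood $U_0$ of $x$, it therefore contains points $b_1,b_2,b_3$, in this causal order, with $b_1,b_3 \in U_0$ and $b_2 \notin \overline{V}$.

Choose $p \in I^-(b_1) \cap I^+(S) \cap U_0$. Then $p \in I^-(b_2)$, so there is $m \in I^+(p) \cap I^-(b_2)$ outside $\overline{V}$. Likewise there is $q \in I^+(m) \cap I^-(b_3) \cap U_0$. By \eqref{Dfacts}, a timelike curve from $p$ through $m$ to $q$ lies in $D$. \QED

Compact generation was not used here. The lemma applies, for instance, to every point of the horizon of Misner spacetime with non-compact transverse directions.

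The next lemma strengthens \cite[Prop.\ 2]{KRW}. It holds at all recurrent points, and the light ray it provides is achronal, as Thm.\ \ref{thmTube} requires.

\begin{lemma} \label{pairs}
Let $x$ be recurrent, and let $U_0 \subset U$ be open neighbourhoods of $x$ with $U$ globally hyperbolic. Then there are $y,z \in U_0 \cap D$ such that $z$ lies on the future light cone of $y$ in $D$, while no causal curve within $U$ joins $y$ and $z$.
\end{lemma}
\Proof Take $V$ as in the definition of recurrence, and a compact coordinate ball $B \subset V \cap U_0 \cap I^+(S)$ centred at $x$. There are future-directed causal curves in $D$, from $p_n \to x$ to $q_n \to x$, which leave $B$. Let $b_n$ be their first points on $\partial B$. Passing to a subsequence, $b_n \to b \in \partial B$.

The causal relation of $U$ is closed, so a future-directed causal curve in $U$ leads from $x$ to $b$. This has two consequences. First, $b \notin D$, since otherwise \eqref{Dfacts} would give $x \in D$. Thus $b \in H^+(S)$. Second, no future-directed causal curve in $U$ leads from $b$ to $x$. By closedness again, there are disjoint open neighbourhoods $O_b, O_x \subset U_0 \cap I^+(S)$ of $b$ and $x$ such that no future-directed causal curve in $U$ leads from $O_b$ to $O_x$.

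Choose a point $a$ from which $x$ can be reached by a future-directed timelike curve in $O_x$. By \eqref{Dfacts}, $a \in D$, and $J^-(a) \cap J^+(S)$ is a compact set not containing $b$. So we can choose $y \in I^-(b) \cap O_b$ with $a \notin J^+(y)$. Again by \eqref{Dfacts}, $y \in D$.

For large $n$ we have $b_n \in I^+(y)$, and hence $q_n \in I^+(y)$. Also for large $n$, a timelike curve in $O_x$ leads from $a$ to $q_n$. It lies in $D$ by causal convexity, starts outside $J^+(y)$ and ends in $I^+(y)$. Its first point $z$ in $J^+(y)$ therefore belongs to $L^+(y)$.

No future-directed causal curve in $U$ leads from $y \in O_b$ to $z \in O_x$. None leads from $z$ to $y$, because $D$ is causally convex and contains no closed causal curve. \QED

\begin{theorem} \label{thmMain}
Let $S$ be a partial Cauchy surface in a spacetime $M$, with domain of dependence $D$. Let a quantum field theory on $D$ be given which is either
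\begin{itemize}
\item[(i)] of type {\rm (N)} or {\rm (F)} and nowhere classical, with $d \ge 3$, or
\item[(ii)] the value on $D$ of a locally covariant theory of type {\rm (E)}, with $d \ge 2$.
\end{itemize}
Then the theory is locally causal at $x \in H^+(S)$ if and only if $x$ is not recurrent.

In particular, it has no extension that is F-local at a base point. If $H^+(S)$ is non-empty and compactly generated, it has no F-local extension to $M$.
\end{theorem}
\Proof Let $x$ be recurrent, and let $U_0 \subset U$ be any neighbourhoods as in the definition of local causality. The pair $(y,z)$ of Lemma \ref{pairs} belongs to $\cC$, by Thm.\ \ref{thmTube} in case (i) and by Thm.\ \ref{thmQEI} in case (ii). It is not joined by a causal curve in $U$. So the theory is not locally causal at $x$.

Conversely, let $x$ be non-recurrent and let $U$ be a globally hyperbolic neighbourhood of $x$. Then $x$ has a neighbourhood $U_0 \subset U$ such that every causal curve in $D$ with endpoints in $U_0$ stays in $U$. By locality on $D$, every pair in $\cC \cap (U_0 \times U_0)$ is joined by such a curve.

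The last assertions follow from Lemma \ref{base}. \QED

In Lemma \ref{pairs}, the point $y$ may be taken arbitrarily late on a timelike curve ending at $b$, and this curve is future-inextendible in $D$. So $y$ may be taken to the future of any prescribed Cauchy surface of $D$. For the failure of local causality, the hypotheses in (i), including analyticity of the metric, are thus needed only to the future of some Cauchy surface.

\begin{corollary}
Let $d \ge 3$, and let $x \in H^+(S)$ be recurrent.
\begin{itemize}
\item[(a)] If a net on $D$ with the timelike tube property and a Reeh-Schlieder vector is locally causal at $x$, then all of its observables commute.
\item[(b)] Consider a theory of type {\rm (F)} on $D$ for which $\Psi$ is nowhere real analytic. Then every globally hyperbolic neighbourhood $U$ of $x$ contains pairs $(y,z)$, arbitrarily close to $(x,x)$ and causally disjoint within $U$, near which the commutator function $C$ does not vanish and the two-point function $W$ is not real analytic.
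\end{itemize}
\end{corollary}
\Proof Part (a) follows from Thm.\ \ref{thmMain} and Lemma \ref{classical}(a). In (b), the theory is nowhere classical by Lemma \ref{classical}(b), so the pairs $(y,z)$ of Lemma \ref{pairs} lie in $\supp C$. Moving $z$ slightly downwards makes it causally disjoint from $y$ in $D$. Hence $C$ vanishes on open sets arbitrarily close to $(y,z)$, and so cannot be real analytic there. Since $C = 2i\,{\rm Im}\,W$, neither can $W$. \QED

Finally, we show that some form of energy positivity is needed. Consider Misner spacetime,
\[ g = 2\,dt\,d\psi + t\,d\psi^2 - d\boldsymbol{y}^2\,, \]
with $\psi$ and the transverse coordinates $\boldsymbol{y}$ periodic, and with $S = \{t = -1\}$. Here $g^{-1}(dt,dt) = -t$ and $D = \{t<0\}$, and the horizon $\{t=0\}$ is generated by closed null geodesics.

Choose a timelike vector field $X$ and define a metric $\tilde g$ by $\tilde g^{-1} = g^{-1} + X \otimes X$. Its light cones are strictly narrower than those of $g$. We have $\tilde g^{-1}(dt,dt) = -t + dt(X)^2 > 0$ on $\{t < \eta\}$ for some $\eta > 0$. As the level sets of $t$ are compact, $\tilde g$ is globally hyperbolic on this set.

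The Klein-Gordon field of $\tilde g$ therefore defines a nowhere classical net which extends across the horizon. On $D$ it satisfies isotony, additivity, locality and the time-slice property with respect to $g$. It is locally causal at every horizon point, since one may take $U_0$ to be causally convex for $\tilde g$. This is possible because its high-frequency modes have energy-momenta that are spacelike for $g$.

\section{Conclusion}

The obstruction to time machines found in \cite{KRW} is not an artefact of linear field equations. It follows from Einstein causality together with positivity of the energy. Causality forbids signals faster than light, and positivity of the energy ensures that some signal does travel at the speed of light. At a recurrent point of a Cauchy horizon, such a signal connects events which a local observer regards as spacelike separated. No self-interaction compatible with either of our sets of hypotheses can prevent this.

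Three limitations should be stated. First, the results are model-independent theorems. Their hypotheses have not been verified for an interacting theory in four dimensions, since no such theory of the usual kind has been constructed. We also do not know whether the $C^\infty$ microlocal spectrum condition, together with the time-slice property, could replace them.

Second, like \cite{KRW}, this work concerns a fixed background. It shows that the theory cannot keep its local form at the horizon. It does not show that the expected stress-energy diverges, and it does not describe the back-reaction. For the linear field, the singularity of the two-point function established in \cite{KRW} is stronger than the failure of analyticity obtained here.

Third, Thm.\ \ref{thmMain} shows that local causality gives no obstruction at non-recurrent points. Horizons which emanate from singular points, like that of the Politzer spacetime studied in \cite{TV}, call for a different argument. At recurrent points, on the other hand, the possibility raised in \cite{TV} becomes a necessity: a theory of the kind considered here can be continued across the horizon only by giving up the usual relation between localization and commutativity in arbitrarily small regions.

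\section{Appendix}

Here we prove Prop.\ \ref{beam}. We begin with a pointwise estimate. A symmetric tensor $\Theta^{ab}$ satisfies the {\it dominant energy condition} if $\Theta(v,w) \ge 0$ for all future-directed causal covectors $v,w$. We write $\Theta \cdot B = \Theta^{ab}B_{ab}$, and $\sharp$, $\flat$ for raising and lowering an index.

\begin{lemma} \label{algebra}
Let $\Theta$ satisfy the dominant energy condition. Let $n$ be a unit timelike covector and $l$ a null covector, both future-directed, with $g^{-1}(l,n) = 1$. If $B$ is symmetric with $B(l^\sharp,\,.\,) = 0$, then for all $b > 0$,
\begin{equation} \label{pointwise}
 |\Theta \cdot B| \le C_d\,|B|\,\big(\Theta(l,n) + b\,\Theta(l,l) + b^{-1}\Theta(n,n)\big)\,,
\end{equation}
where $|B|$ is the Euclidean norm defined by $n$ and $C_d$ depends only on $d$. Moreover, if $\Theta(l,n) = 0$, then $\Theta$ is a multiple of $l^\sharp \otimes l^\sharp$.
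\end{lemma}
\Proof The tensor $B$ is a linear combination, with coefficients bounded by a multiple of $|B|$, of tensors $l \otimes l$, $l \odot e$ and $e \otimes e$, where the $e$ are unit covectors orthogonal to $l$ and $n$. Since $2n - l$ and $n \pm e$ are future-directed and null, we have $0 \le \Theta(l,l) \le 2\Theta(l,n)$ and $|\Theta(l,e)| \le \Theta(l,n)$.

For $a > 0$, the covectors $v_\pm = l + a^2 n \pm a e$ are future-directed and timelike. The inequalities $\Theta(v_+,v_-) \ge 0$ and $\Theta(v_+,v_+) + \Theta(v_-,v_-) \ge 0$ give
\[ a^2\,|\Theta(e,e)| \le \Theta(l + a^2n,\ l + a^2n)\,. \]
Taking $a^2 = 1/b$ yields \eqref{pointwise}.

If $\Theta(l,n) = 0$, then $\Theta(l,\,.\,) = 0$, and $b \to \infty$ shows that $\Theta(e,e) = 0$ for all $e$ as above. The vector $\Theta(n,\,.\,)$ is causal or zero, and is annihilated by $l$. So it is parallel to $l^\sharp$, and $\Theta(n,e) = 0$. The last claim follows. \QED

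We will also use the following observation. For any smooth symmetric tensor field $\tilde f$ and any compact set, there is a constant $A$ such that
\begin{equation} \label{dominant}
 \chi^2\,(A\, dt \otimes dt + \tilde f) \quad \text{is dominant for all $\chi$ supported in that set.}
\end{equation}
To see this, write $\tilde f$ near the set as a finite sum of terms $\alpha \odot \alpha'$, and note that
\[ 2(L^2\,dt \otimes dt + \alpha \odot \alpha') = (L\,dt + \alpha) \odot (L\,dt + \alpha') + (L\,dt - \alpha) \odot (L\,dt - \alpha')\,. \]
For large $L$ all the factors on the right are future-directed and timelike.
\\[8pt]
{\it Proof of Prop.\ \ref{beam}.} In every slab of bounded $t$, the supports of the $\tau_n$ lie in a fixed compact set. Test fields are tacitly multiplied by the square of a cut-off function which equals $1$ near that set.
\\[6pt]
{\it Step 1: Compactness.} Fix $T > \delta$. Let $\sigma(t)$ be smooth, with $\sigma = 0$ for $t \le -3\delta/4$ and $\sigma = 1$ for $t \ge -\delta/2$. Put $\varphi(t) = \exp(-Kt - (T-t)^{-1})$ for $t < T$, and $\varphi = 0$ otherwise. Conservation gives $\tau_n(\nabla(\sigma^2\varphi\,dt)) = 0$, that is,
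\begin{align*}
 \tau_n\big((\sigma^2)'\varphi\,dt \otimes dt\big) = {} & \tau_n\big(\sigma^2\varphi\,dt \otimes dt\big) \\
 & + \tau_n\Big(\sigma^2\varphi\,\big[(K-1)\,dt \otimes dt - \nabla dt\big] + \sigma^2\varphi\,(T-t)^{-2}\,dt \otimes dt\Big)\,.
\end{align*}
The left hand side is bounded in $n$, by (c). Both $\varphi$ and $\varphi\,(T-t)^{-2}$ are squares of smooth functions. So by \eqref{dominant}, the last test field is dominant if $K$ is large. By (b), $\tau_n(\sigma^2\varphi\,dt \otimes dt)$ is then bounded above.

If $f$ is any test field supported in $\{-\delta/2 < t < T\}$, then $A\sigma^2\varphi\,dt \otimes dt \pm f$ is dominant for large $A$. Hence $\tau_n(f)$ is bounded. As $T$ was arbitrary, every subsequence of $(\tau_n)$ has a subsequence that converges as distributions on $\{t > -\delta/2\}$. It suffices to show that any such limit $\mu$ equals $\nu_\gamma$.

The limit is conserved, supported in $J(p)$, and non-negative on dominant test fields. Thus $\mu(v,w)$ is a positive distribution, hence a positive measure, for all smooth future-directed timelike 1-forms $v,w$ (cf.\ \cite[Thm.\ 1]{GW}). Therefore $\mu = \Theta\,m$, where $m = \mu(dt,dt)$ is a positive measure and $\Theta$ is a locally bounded tensor field which satisfies the dominant energy condition $m$-almost everywhere.
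\\[6pt]
{\it Step 2: The flat region.} For $-\delta/2 < t < \delta$, the total energy-momentum of $\mu$ is $k$. Extend $k$ as a constant vector. Since $g(k,k) = 0$, the positive measure $\mu(dt,k^\flat)$ vanishes on this slab. Lemma \ref{algebra} gives $\mu = m\,k \otimes k$, and conservation gives $k^a\partial_a m = 0$. So the support of $m$ is a union of lines parallel to $k$. Each of them meets $J(p) \cap \{t=0\} = \{p\}$. Hence $m$ is concentrated on $\gamma$, and (c) fixes its normalization. Thus $\mu = \nu_\gamma$ on the slab.
\\[6pt]
{\it Step 3: A Gronwall principle.} Let $I$ be a bounded open interval with $\overline{I} \subset (-\delta/2,\infty)$. Let $\xi$ be a smooth 1-form, defined near the support of $\mu$ in $\{t \in I\}$, which is future-directed causal or zero at each point. Define the flux $\mathcal{F}_\xi$ as the positive measure on $I$ given by $\mathcal{F}_\xi(a) = \mu(a(t)\,dt \odot \xi)$. Conservation gives $\mathcal{F}_\xi'(a) = \mu(a(t)\nabla\xi)$ for $a \in C_0^\infty(I)$. Consequently,
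\begin{equation} \label{gronwall}
 \Theta \cdot \nabla\xi \le K\,\Theta(dt,\xi) \ \ m\text{-a.e.} \quad \Longrightarrow \quad e^{-Kt}\mathcal{F}_\xi \ \text{is a non-increasing function on } I\,.
\end{equation}
As a first application, let $F$ be a smooth function with future-directed causal differential. Let $G$ be smooth and non-increasing, positive on $(-\infty,0)$ and zero on $[0,\infty)$. For $\xi = G(F)\,dt$ we have
\[ \Theta \cdot \nabla\xi = G'(F)\,\Theta(dF,dt) + G(F)\,\Theta \cdot \nabla dt \le K\,\Theta(dt,\xi) \]
for some $K$. So if $F \ge 0$ on $\supp\mu$ during an initial part of $I$, then $F \ge 0$ on $\supp\mu$ throughout $I$.
\\[6pt]
{\it Step 4: Continuation along $\gamma$.} Let $t_* \ge \delta$ be the supremum of the times up to which $\mu = \nu_\gamma$, and suppose that $t_* < \infty$. Let $q$ be the point of $\gamma$ at time $t_*$. Choose spatial coordinates with $\bx_q = 0$, and let $c$ bound the coordinate speed of light near $q$.

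By the method of characteristics, the eikonal equation $g^{-1}(du,du) = 0$ has a smooth solution near $q$ with $u = 0$ and $\nabla u = \dot\gamma$ along $\gamma$. Its differential is future-directed, and its Hessian satisfies $(\nabla du)(\nabla u,\,.\,) = 0$.

Let $I = (t_* - \varepsilon/2,\ t_* + \varepsilon)$ with $\varepsilon$ small. We first apply Step 3 to
\[ F = 2c\,(t - t_* + \varepsilon) - \big(|\bx|^2 + c^2\varepsilon^2/4\big)^{1/2}\,, \]
choosing $G = 1$ on $(-\infty,-c\varepsilon]$. Then $G(F) = 1$ for $|\bx| \ge 5c\varepsilon$, and we extend $G(F)$ by $1$ outside the chart. Since $F > 0$ on $\gamma$ for $t_* - \varepsilon/2 < t < t_*$, the support of $\mu$ in $\{t \in I\}$ is contained in $\{|\bx| \le 4c\varepsilon\}$. For small $\varepsilon$ it therefore lies in a compact part of the domain of $u$. Applying Step 3 to $F = u$ shows that $u \ge 0$ on it.

Now let $0 < \eta < 1$, and put
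\[ w = u + \eta\,, \qquad \xi = w^{-1/2}\,du + w^{1/2}\,dt\,. \]
Then
\begin{equation} \label{multiplier}
 \Theta \cdot \nabla\xi = -\tfrac12 w^{-3/2}\,\Theta(du,du) + w^{-1/2}\,\Theta \cdot \nabla du + \tfrac12 w^{-1/2}\,\Theta(du,dt) + w^{1/2}\,\Theta \cdot \nabla dt\,.
\end{equation}
Lemma \ref{algebra}, applied to $B = \nabla du$, provides a constant $A$ such that for all $b>0$,
\[ |\Theta \cdot \nabla du| \le A\,\big(\Theta(du,dt) + b\,\Theta(du,du) + b^{-1}\Theta(dt,dt)\big)\,. \]
We choose $b = 1/(2Aw)$ at each point. The term in $\Theta(du,du)$ is then absorbed by the first term of \eqref{multiplier}, and we obtain
\[ \Theta \cdot \nabla\xi \le K\,\big(w^{-1/2}\,\Theta(du,dt) + w^{1/2}\,\Theta(dt,dt)\big) = K\,\Theta(dt,\xi)\,, \]
with $K$ independent of $\eta$.

For $t < t_*$ we have $\mu = \nu_\gamma$. As $u = 0$ and $du(\dot\gamma) = 0$ on $\gamma$, it follows that $\mathcal{F}_\xi = \eta^{1/2}\mathcal{F}_{dt}$ for these times. By \eqref{gronwall}, $\mathcal{F}_\xi = O(\eta^{1/2})$ on all of $I$. Since $w$ is bounded above uniformly in $\eta$, the flux $\mathcal{F}_{du}$ is bounded by a fixed multiple of $\mathcal{F}_\xi$. Letting $\eta \to 0$ gives $\mathcal{F}_{du} = 0$.

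By Lemma \ref{algebra}, $\mu = \rho\,\nabla u \otimes \nabla u$ on $\{t \in I\}$, for some measure $\rho$. The field $\nabla u$ is geodesic, so conservation reduces to the transport equation ${\rm div}(\rho\,\nabla u) = 0$. The distribution $\nu_\gamma$ has the same form and obeys the same equation. The support of $\mu - \nu_\gamma$ in $\{t \in I\}$ is therefore invariant under the flow of $\nabla u$. It lies in a compact part of the domain of $u$, so any flow line in it can be followed back to times $t < t_*$, where the support is empty.

Hence $\mu = \nu_\gamma$ for $t < t_* + \varepsilon$, contradicting the definition of $t_*$. \QED

\end{document}
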